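\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,booktabs,array}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm i}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\run}[1]{\langle#1\rangle}
\newcommand{\sums}{\sideset{}{^*}\sum}
\title[Borwein sign patterns for all moduli]{Borwein Sign Patterns for All Moduli and Real Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
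\begin{abstract}
We study the coefficient signs of an arbitrary positive real power of
$(q;q)_{kn}/(q^k;q^k)_n$, where $k\ge3$. For $k\le14$ they are governed by an
elementary amplitude, and each residue class has boundedly many sign changes in
degrees of order $n^2$. For $k\ge15$ the number of changes is at least of order
$n/\log n$. Borwein's pattern holds in all large degrees, for some exponent,
exactly when $k\in\{3,5,7,11,13\}$. The admissible exponents form the interval
$(0,3]$ for $k=3$ and $(0,1]$ for $k=5$, so the Cubic and Third Borwein
conjectures are endpoint cases. We also prove the modulus-four and
modulus-seven conjectures of Wang and Krattenthaler for all sufficiently large
$n$. The thresholds are not made explicit.
\end{abstract}
\maketitle

\section{The sign patterns for a general modulus}\label{sec:overview}
Fix an integer $k\ge3$ and a real number $\delta>0$. For $n\ge1$, write
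\begin{equation}\label{eq:def}
 F_n(q)=\prod_{j=1}^n\prod_{s=1}^{k-1}(1-q^{kj-s}),\qquad
 F_n(q)^\delta=\sum_{d\ge0}a_d(n)q^d,\qquad
 H_n=\frac{\delta k(k-1)n^2}4 .
\end{equation}
When $\delta$ is an integer, $F_n^\delta$ is a polynomial of degree $2H_n$ and
$a_{2H_n-d}(n)=(-1)^{\delta(k-1)n}a_d(n)$. The range $d\le H_n$ then determines
all coefficients, and we consider this range for every $\delta$.
Borwein's sign pattern is
\begin{equation}\label{eq:pattern}
 a_d(n)\ge0\quad\text{if }k\mid d,\qquad a_d(n)\le0\quad\text{if }k\nmid d.
\end{equation}
Call $(k,\delta)$ a \emph{Borwein pair} if there is a $d_0$ such that
\eqref{eq:pattern} holds for every $n$ and every $d$ with $d_0\le d\le H_n$.
The coefficients with $d\le kn$ are those of $F_\infty^\delta$. For a Borwein
pair and large $n$, the pattern can therefore fail in $0\le d\le H_n$ only at
the finitely many degrees where it fails for the infinite product.

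\begin{theorem}\label{thm:pairs}\leavevmode
\begin{enumerate}
\item If $k\notin\{3,5,7,11,13\}$, there is no Borwein pair $(k,\delta)$.
\item $(3,\delta)$ is a Borwein pair if and only if $\delta\le3$, and
$(5,\delta)$ is one if and only if $\delta\le1$.
\item $(7,\delta)$ is a Borwein pair for $\delta<\delta_7$ and is not one for
$\delta>\delta_7$. Here $\delta_7=0.419\ldots$ is the zero in $(0,1)$ of
\[
 \cos\frac{(20+5\delta)\pi}{14}+\cos\frac{(12+\delta)\pi}{14}
 +\cos\frac{(4-\delta)\pi}{14}.
\]
\item $(11,\delta)$ and $(13,\delta)$ are Borwein pairs for $\delta\le1/25$.
\end{enumerate}
\end{theorem}

This comes from a sign law for all $k$ and $\delta$. Put
$D_m(X)=1+X+\dots+X^{m-1}$ and
\[
 A(t)=\int_0^1\log D_k(e^{-ktu})\dd u,\qquad \beta=-A',\qquad V=A''.
\]
The function $\beta$ decreases from $k(k-1)/4$ to $0$ on $[0,\infty)$. Each
$0<d\le H_n$ thus determines a parameter $t\ge0$ and a positive number $N_d$ by
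\begin{equation}\label{eq:saddle}
 d=\delta n^2\beta(t),\qquad
 N_d=\frac{e^{\delta nA(t)+td/n}}{\sqrt{2\pi\delta n^3V(t)}}.
\end{equation}
A starred sum runs over the residues $h$ modulo $k$ that are prime to $k$.
For $0\le x\le1$, define
\begin{equation}\label{eq:Gamma}
 \Gamma_r(x)=\sums_h\cos\Bigl(\frac{2\pi hr}k+\delta\theta_h\Bigr),\quad
 \theta_h=\sum_{1\le s<k/2}\Bigl(1-\frac{2s}k\Bigr)\psi_{hs},\quad
 \psi_j=\arctan\Bigl(\frac{1-x}{1+x}\cot\frac{\pi j}k\Bigr).
\end{equation}
By \emph{class $r$} we mean the sequence of $a_d(n)$ with $d\equiv r\pmod k$.
Zero terms are ignored when sign changes are counted.

\begin{theorem}\label{thm:law}
Let $\delta>0$ and let $r$ be any residue modulo $k$.
\begin{enumerate}
\item Suppose $k\le14$. Uniformly in $n$ and in $0<d\le H_n$ with
$d\equiv r\pmod k$,
\begin{equation}\label{eq:asymptotic}
 a_d(n)=N_d\bigl(\Gamma_r(e^{-kt})+O(d^{-1/2})\bigr).
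\end{equation}
For fixed $\eps>0$ and large $n$, the number of sign changes of class $r$ in
$\eps n^2\le d\le H_n$ is at most the number of zeros of $\Gamma_r$ in $(0,1]$,
counted with multiplicity. That number is finite. A simple zero
$e^{-k\tau}\in(0,1)$ gives exactly one change, at
$d=\delta\beta(\tau)n^2+O(n)$. If $\Gamma_r(0)\ne0$, the lower limit $\eps n^2$
may be replaced by a constant.
\item Suppose $k\ge15$. There is an $\eps>0$ such that, for large $n$, class $r$
has $\gg n/\log n$ sign changes in $\eps n^2\le d\le H_n$.
\end{enumerate}
\end{theorem}

The next theorem establishes, for large $n$, the modulus-four and
modulus-seven conjectures of Wang and Krattenthaler \cite[Section 11]{WK}.
The second of these is reproduced in \cite[Conjecture 1.5]{BD}.

\begin{theorem}\label{thm:WK}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item Let $k=4$, $\delta\in\{1,2,3\}$ and $0\le d\le3\delta n^2$. Then
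$a_d(n)\ge0$ for $d\equiv0,3$ and $a_d(n)\le0$ for $d\equiv1,2\pmod4$.
For $\delta\in\{1,2\}$ and even $d$, this is true for every $n\ge1$.
\item Let $k=7$, $\delta=1$ and $0\le d\le21n^2$. Then $a_d(n)\ge0$ for
$d\equiv0$ and $a_d(n)\le0$ for $d\equiv1,3,4,6\pmod7$. Class $5$ changes sign
exactly once, from positive to negative, at $d=21\alpha n^2+O(n)$. Here
$\alpha=\beta(\tau)/21\approx0.302$, where $e^{-7\tau}$ is the only zero of
$\Gamma_5$ in $[0,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:pairs}--\ref{thm:WK}]
Theorem~\ref{thm:law} is proved in Sections~\ref{sec:assembly}
and~\ref{sec:large}. Theorem~\ref{thm:pairs} is deduced in
Sections~\ref{sec:real} and~\ref{sec:seven}, and Theorem~\ref{thm:WK} in
Sections~\ref{sec:four} and~\ref{sec:seven}.
\end{proof}

Borwein's three conjectures \cite{Andrews} assert \eqref{eq:pattern}, for all
$n$ and $d$, when $(k,\delta)=(3,1)$, $(3,2)$ and $(5,1)$. The Cubic conjecture
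is the case $(3,3)$. Wang \cite{Wang} proved the first, Wang and Krattenthaler
\cite{WK} the second, and Ma \cite{Ma} the cases $(5,1)$ and $(3,3)$. We quote
Ma's result for the two endpoints in Theorem~\ref{thm:pairs}(2). Jiang
\cite{J3,J5} settled the conjectures of Berkovich and Dhar \cite{BD}, which
concern $k=3$, $\delta=4,\dots,8$ and $k=5$, $\delta=2,3$. Powers of the
infinite product are treated in \cite{SZ,LW}.

The saddle point method at the primitive roots is that of \cite{WK}. The radial
function, the combined amplitude and the shifted saddle follow \cite{Ma}, and
the use of differences near a zero of the amplitude follows \cite{J5}. The
threshold between $14$ and $15$ has a precedent in Borwein's result
\cite{Borwein} that, for prime $k$, the maximum of $|F_n|$ on the unit disk has
exponential order $k^n$ precisely when $k\le13$. What is new here is a
complementary-arc bound valid at all radii for every $k\le14$, the oscillation
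argument for $k\ge15$, and the positive series identities modulo four and seven.

The papers just cited treat individual pairs for every $n$, with the help of
machine computation. Our thresholds come from compactness, and we do not
recover those results for small $n$. The conjectures in Theorem~\ref{thm:WK}
remain open for small $n$, apart from the even classes indicated. We also leave
open the single pair $(7,\delta_7)$ and the exact ranges of $\delta$ for
$k=11,13$, for which Corollary~\ref{cor:criterion} gives an elementary test.

\subsection{Constants and conventions}
We put
\[
 \zeta=e^{2\pi\ii/k},\qquad c=\frac{\pi^2}6\Bigl(\frac1k-\frac1{k^2}\Bigr),
 \qquad M=\frac n{1+t}.
\]
Implied constants may depend on $k$, $\delta$ and other fixed parameters, but
not on $n,d,t$. The letter $\kappa$ is a positive constant that may change from
line to line. Logarithms are principal, and $F_n^\delta$ is formed from the
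logarithms of its factors. The relation $f\succeq g$ says that no coefficient
of $f-g$ is negative. Part~1 contains the general analysis and Part~2 the
individual moduli.

\part{The general sign law}
\section{The radial function and the phase integral}\label{sec:radial}
For $t\ge0$, let $\Omega_t$ be the disk $|z-t|<\eta_0(1+t)$, where $\eta_0$ is
small in terms of $k$. Let $z\in\Omega_t$, and suppose that $0\le u\le1$, or that
$t\ge1$ and $u\ge0$. Then $|kzu-ktu|\le\eta_0(k+2ktu)$. If $ktu\ge1$, this gives
$|e^{-kzu}|\le e^{-1/2}$. Otherwise $e^{-kzu}$ lies within $O(\eta_0)$ of $[0,1]$.
In both cases $1-\zeta^se^{-kzu}$ stays in a compact subset of the open right
half-plane when $k\nmid s$. Hence $f_s(u)=\log(1-\zeta^se^{-kzu})$ satisfies
\begin{equation}\label{eq:fs}
 f_s^{(j)}(u)=O\bigl((1+t)^je^{-ku\Rea z}\bigr)\qquad(j=0,1,2).
\end{equation}
It follows that $A(z)=\sum_{s=1}^{k-1}\int_0^1f_s(u)\dd u$ is analytic and
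$O(1/(1+t))$ in $\Omega_t$. For $\Rea z>0$ and $x=e^{-kz}$, termwise integration
gives
\begin{equation}\label{eq:A}
 A(z)=\frac cz-\frac{\Li(x)}{kz}+\frac{\Li(x^k)}{k^2z}.
\end{equation}
Give $j\in\{0,\dots,k-1\}$ probability proportional to $e^{-ktuj}$. Then
$\beta(t)$ is the integral of $ku$ times the mean, and $V(t)$ is the integral of
$k^2u^2$ times the variance. Both are positive and $\beta(0)=k(k-1)/4$. With
\eqref{eq:A} we obtain
\begin{equation}\label{eq:sizes}
 \beta(t)\asymp(1+t)^{-2},\qquad V(t)\asymp(1+t)^{-3}.
\end{equation}
In particular, \eqref{eq:saddle} implies $d\asymp M^2$ and $n^3V(t)\asymp M^3$.
Put
\[
 \phi_t(v)=A(t-\ii v)-A(t)-\ii v\beta(t).
\]

\begin{lemma}\label{lem:gauss}
For every sufficiently small fixed $\eta>0$, every $M\ge1$ and every $g$ analytic
in $\Omega_t$,
\[
 \sqrt{\frac{\delta nV(t)}{2\pi}}\int_{|v|\le\eta(1+t)}
 g(t-\ii v)e^{\delta n\phi_t(v)}\dd v=g(t)+O\Bigl(\frac{\sup|g|}M\Bigr).
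\]
The same normalized integral of $|e^{\delta n\phi_t(v)}|$ is $O(1)$. For fixed $T$,
the formula also holds for complex $t$ near $[0,T]$, with integration over
$|v|\le\eta$ and with $g$ analytic in a fixed neighborhood of $[0,T]$.
\end{lemma}
\begin{proof}
Put $v=(1+t)y$. The exponent becomes $\delta M$ times a function of $y$ which is
analytic and uniformly bounded for $|y|<\eta_0/2$, and which equals
$-\frac12(1+t)^3V(t)y^2+O(y^3)$. By \eqref{eq:sizes}, its real part is at most
$-\kappa y^2$ for $|y|\le\eta$. Laplace's method therefore applies uniformly.
The terms of relative order $M^{-1/2}$ are odd in $y$ and integrate to zero.
The complex case is identical, because $\Rea V\ge\kappa$ near $[0,T]$.
\end{proof}

\section{The primitive amplitudes and local expansions}\label{sec:local}
For $h$ prime to $k$, define
\[
 \Lambda_h(x)=\exp\Bigl(\delta\sum_{s=1}^{k-1}\Bigl(\frac sk-\frac12\Bigr)
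 \bigl(\log(1-\zeta^{hs}x)-\log(1-\zeta^{hs})\bigr)\Bigr).
\]
This is analytic off the rays $\zeta^s[1,\infty)$ with $k\nmid s$. For $x\in[0,1]$
the difference of logarithms has imaginary part $\psi_{hs}$. Pairing $s$ with
$k-s$ gives $\Lambda_h=e^{-\ii\delta\theta_h}$, and so
\[
 \Gamma_r(x)=\sums_h\zeta^{-hr}\Lambda_h(x).
\]

\begin{lemma}\label{lem:nonzero}
Each $\Gamma_r$ is analytic near $[0,1]$ and is not identically zero.
\end{lemma}
\begin{proof}
As $x\to\zeta^{-1}$ radially, $|\Lambda_h(x)|\asymp|1-\zeta x|^{\delta(s/k-1/2)}$,
where $hs\equiv1\pmod k$. Different $h$ give different exponents, so one term of
the sum dominates the others.
\end{proof}

\begin{lemma}\label{lem:EM}
Let $M\ge1$, $z\in\Omega_t$, $x=e^{-kz}$ and $q=\zeta^he^{-z/n}$, with $h$ prime
to $k$. Then
\begin{equation}\label{eq:local}
 F_n(q)^\delta=e^{\delta nA(z)}\Lambda_h(x)\bigl(1+O(1/M)\bigr).
\end{equation}
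If $t\ge1$, then also
\begin{align}
 F_\infty(q)^\delta&=e^{\delta cn/z}\Lambda_h(0)\bigl(1+O(1/M)\bigr),
 \label{eq:local-inf}\\
 \frac{F_n(q)^\delta}{F_\infty(q)^\delta}
 &=e^{\delta n(A(z)-c/z)}\frac{\Lambda_h(x)}{\Lambda_h(0)}
 \bigl(1+O(|x|/M)\bigr).\label{eq:local-tail}
\end{align}
\end{lemma}
\begin{proof}
We have $\log(1-q^{kj+s})=f_{hs}((j+s/k)/n)$. For integers $a<b$, the shifted
Euler--Maclaurin formula reads
\[
 \sum_{an\le j<bn}f\Bigl(\frac{j+s/k}n\Bigr)
 =n\int_a^bf+\Bigl(\frac sk-\frac12\Bigr)\bigl(f(b)-f(a)\bigr)
 +O\Bigl(\frac{|f'(a)|+|f'(b)|+\int_a^b|f''|}n\Bigr).
\]
Apply it on $[0,1]$, $[0,\infty)$ and $[1,\infty)$, and sum over $s$. By
\eqref{eq:fs}, the three errors are $O(1/M)$, $O(1/M)$ and $O(|x|/M)$.
\end{proof}

\section{Estimates away from the primitive roots}\label{sec:minor}
\subsection{A root-one inequality}
For $\Rea z\ge0$, $z\ne0$, and for $a\ge0$, put
\begin{equation}\label{eq:L}
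 L(z)=\int_0^1\log(1-e^{-zu})\dd u=\frac{\Li(e^{-z})-\pi^2/6}z,\qquad
 \sigma(a)=\sup_{b\in\mathbb R}\Rea L(a+\ii b).
\end{equation}
The function $e^L$, given the value $0$ at $z=0$, is bounded and continuous on the
closed half-plane. By the three lines theorem $\sigma$ is convex. Being bounded
above, it is also nonincreasing. The number $\sigma(0)=0.1986\ldots$ is the constant
of Sudler and Wright \cite{Sudler,Wright}, and the supremum is attained at a point
$b_0\in(0,2\pi)$. We use only $0.198<\sigma(0)<0.199$.

\begin{lemma}\label{lem:root-one}
For $2\le K\le14$ and $a\ge0$,
\[
 (K-1)\sigma(a)<\int_0^1\log D_K(e^{-au})\dd u.
\]
\end{lemma}
\begin{proof}
For $0<X\le1$, the function $\log D_K(X)$ is concave in $K$ and vanishes at $K=1$.
Its quotient by $K-1$ is therefore nonincreasing. It suffices to show that
$\sigma(a)<R(a)$, where $13R(a)=\int_0^1\log D_{14}(e^{-au})\dd u$.

\emph{The range $a\ge0.6$.} Here $\Li(e^{-a})<0.652$, so
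$y=6\Li(e^{-a})/\pi^2<0.4$. As in \cite{Ma}, bound $\Rea L(z)$ by
$(\pi^2/6)(y/|z|-a/|z|^2)$ and maximize over $|z|$. Since
$13R(a)=L(14a)-L(a)$, we get
\[
 \frac{6a}{\pi^2}\sigma(a)\le\frac{y^2}4<\frac1{14}-\frac y{13}
 \le\frac{6a}{\pi^2}R(a).
\]

\emph{The bound $\sigma(0.6)\le0.08$.} Put $X=e^{-0.6}$ and
$\Li(Xe^{-\ii b})=\lambda+\ii\mu$, where $b\ge0$. By \eqref{eq:L} it is enough to
prove
\[
 0.6\lambda+b\mu\le1.015+0.08b^2.
\]
We have $\lambda<0.652$. The formula $\Li(w)=-\int_0^1\log(1-sw)\dd s/s$ shows that
$\mu\le\int_0^X\arcsin s\dd s/s<0.56$, that $\mu\le0$ for $b\le\pi$, and that
$\lambda\le0$ when $\cos b\le0$. This disposes of $b\le\pi$. For $b\ge\pi$ it
remains to check
\[
 0.6\lambda\le g(b):=1.015-0.56b+0.08b^2.
\]
The quadratic $g$ is positive, which covers $b\le3\pi/2$. At $b_1=3\pi/2+1$ we have
$g(b_1)>0.426$ and $0<g'(b_1)<0.354$, which covers $b\ge b_1$. For $b=b_1-u$ with
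$0\le u\le1$, we have $\cos b\le1-u$, and hence
\[
 0.6\lambda\le0.6\bigl(\Li(X)-X(1-\cos b)\bigr)\le0.392-0.329u<0.426-0.354u\le g(b).
\]

\emph{The range $0\le a\le0.6$.} Convexity now gives $\sigma(a)\le0.199-0.198a$.
Write $D_{14}(e^{-s})=e^{-13s/2}\sinh(7s)/\sinh(s/2)$. The product formula for
$\sinh$ gives $y^2/6-y^4/180\le\log(\sinh y/y)\le y^2/6$, so
$R(a)\ge0.203-a/4+0.208a^2-0.206a^4$. Thus
\[
 R(a)-\sigma(a)\ge0.004-0.052a+0.208a^2-0.206a^4.
\]
For $a\le0.3$ the right side is at least $0.004-0.052a+0.189a^2$, which has negative
discriminant. On $[0.3,0.6]$ the concave function $0.208a-0.206a^3$ exceeds $0.052$
at both endpoints. The right side is positive in both cases.
\end{proof}

\subsection{Limits near arbitrary roots of unity}
For a positive integer $m$, write $g=\gcd(m,k)$, $m'=m/g$ and $K=k/g$.

\begin{lemma}\label{lem:limit}
Let $q=e^{-t/n+\ii\vartheta}$ vary along a sequence with $n\to\infty$ and
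$0\le t\to\tau<\infty$. Put $\Phi=\limsup n^{-1}\log|F_n(q)|$.
\begin{enumerate}
\item If $n\dist(\ell\vartheta,2\pi\ZZ)\to\infty$ for every $\ell\ge1$, then
$\Phi\le0$.
\item If $n(\vartheta-2\pi a/m)\to y$, where $\gcd(a,m)=1$, then
\begin{equation}\label{eq:limit}
 m'\Phi\le(K-1)\sigma(km\tau)+\int_0^1\log|D_g(Y)|\dd u,\qquad
 Y=e^{-km'(\tau-\ii y)u}.
\end{equation}
\end{enumerate}
Every such sequence has a subsequence of one of these two types.
\end{lemma}
\begin{proof}
Let $\nu_n$ put mass $1/n$ at each $q^j$ with $1\le j\le kn$ and $k\nmid j$. The
function $\log|1-w|$ is upper semicontinuous and bounded above on the closed unit
disk. If $\nu_n\to\nu$ weakly, then $\Phi\le\int\log|1-w|\dd\nu$.

In case (1), summing geometric progressions shows that
$\int w^i\bar w^j\dd\nu_n\to0$ for $i\ne j$. Every weak limit is then invariant under
rotation, and the integral is zero.

In case (2), put $\xi=e^{2\pi\ii a/m}$ and $X=e^{-k(\tau-\ii y)u}$. Sorting $j$ modulo
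$km$ shows that $\nu$ is the sum of the images of $\mathrm du/m$ on $[0,1]$ under the
maps $u\mapsto\xi^jX$, over the residues $j$ not divisible by $k$. Since $Y=X^{m'}$,
\[
 \prod_{j\bmod km,\ k\nmid j}(1-\xi^jX)=\frac{(1-X^m)^k}{(1-X^{m'})^g}
 =\bigl((1-Y^g)^{K-1}D_g(Y)\bigr)^g.
\]
This gives \eqref{eq:limit}. The last assertion follows from the Bolzano--Weierstrass
theorem.
\end{proof}

\begin{proposition}\label{prop:minor}
Let $k\le14$ and $\eta>0$. There are $\kappa,M_0>0$ with the following property. If
$t\ge0$, $M\ge M_0$, and $\vartheta$ is at distance at least $\eta/M$ from the argument
of every primitive $k$th root of unity, then
\begin{equation}\label{eq:minor}
 \log|F_n(e^{-t/n+\ii\vartheta})|\le nA(t)-\kappa M.
\end{equation}
Under the same conditions, and for $t>0$,
$\log|F_\infty(e^{-t/n+\ii\vartheta})|\le(c-\kappa)n/t$.
\end{proposition}
\begin{proof}
If \eqref{eq:minor} is false, there is an admissible sequence with $M\to\infty$ along
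which $\log|F_n|\ge nA(t)-o(M)$. We may assume that $t\to\tau\in[0,\infty]$.

\emph{Finite $\tau$.} We then have $\Phi\ge A(\tau)>0$, which excludes case (1) of
Lemma~\ref{lem:limit}. In case (2), if $K\ge2$, use Lemma~\ref{lem:root-one} and the
identity $D_K(X^g)D_g(X)=D_k(X)$. They give $m'\Phi<A(m'\tau)\le A(\tau)$. If $K=1$ and
$m'\ge2$, then $\Phi\le A(\tau)/2$. In the remaining case $m=k$, and the distance
condition forces $y\ne0$. Then $|D_k(Y)|<D_k(|Y|)$ for almost every $u$, so again
$\Phi<A(\tau)$. Each case is a contradiction.

\emph{Infinite $\tau$.} Put $w=t/n$, so that $w\sim1/M$ and $wnA(t)\to c$. We have
\[
 w\log|F_n(q)|=-\sum_{\ell\ge1}\frac w\ell\Rea\Bigl[(1-q^{kn\ell})
 \Bigl(\frac{q^\ell}{1-q^\ell}-\frac{q^{k\ell}}{1-q^{k\ell}}\Bigr)\Bigr].
\]
The bracket is a partial sum of $\sum_{j\ge1}q^{j\ell}$ with some terms omitted. The
$\ell$th term is therefore at most $1/\ell^2$ in modulus, and limits may be taken
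termwise. If $\dist(\ell\vartheta,2\pi\ZZ)/w\to\infty$ for every $\ell$, the limit is
$0$. Otherwise $(\vartheta-2\pi a/m)/w\to y$ along a subsequence, and the limit is
\[
 \frac{\pi^2}{6m'^2(1+y^2)}\Bigl(\frac1k-\frac1{g^2}\Bigr).
\]
This is less than $c$ unless $m=k$ and $y=0$, which the distance condition excludes.
Thus \eqref{eq:minor} holds.

For the last assertion, let $n\to\infty$ in \eqref{eq:minor} with $t/n$ and $\vartheta$
fixed. The hypotheses persist, because $M$ increases to the fixed value $n/t$.
\end{proof}

\section{Coefficient extraction and sign changes}\label{sec:assembly}
In this section $k\le14$ and $d\equiv r\pmod k$. With $z=t-\ii v$, Cauchy's formula is
\begin{equation}\label{eq:cauchy}
 a_d(n)=\frac1{2\pi n}\int_{|v|\le\pi n/k}\ \sum_{h\bmod k}\zeta^{-hr}
 F_n(\zeta^he^{-z/n})^\delta\,e^{dz/n}\dd v.
\end{equation}
It holds at $t=0$ as well, since $F_n^\delta$ is continuous on the closed disk. We shall
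also use the bound
\begin{equation}\label{eq:trivial}
 |a_d(n)|\le e^{2\sqrt{\delta d}},
\end{equation}
which follows from $|F_n(q)|\le e^{1/w}$ on $|q|=e^{-w}$ by taking $w=\sqrt{\delta/d}$.

\subsection{The ordinary saddle}
\begin{proof}[Proof of Theorem~\ref{thm:law}(1)]
Choose $t$ by \eqref{eq:saddle}. For bounded $M$, \eqref{eq:asymptotic} follows from
\eqref{eq:trivial}. For large $M$, apply \eqref{eq:local} and Lemma~\ref{lem:gauss} to
the terms of \eqref{eq:cauchy} with $h$ prime to $k$ and $|v|\le\eta(1+t)$. They
contribute $N_d(\Gamma_r(e^{-kt})+O(1/M))$. By Proposition~\ref{prop:minor}, the rest is
$O(N_dM^{3/2}e^{-\kappa M})$. This proves \eqref{eq:asymptotic}.

The range $d\ge\eps n^2$ corresponds to $0\le t\le T$ for a fixed $T$. For complex $t$
near $[0,T]$, and with $z=t-\ii v$, define
\begin{equation}\label{eq:J}
 J_n(t)=\sqrt{\frac{\delta nV(t)}{2\pi}}\int_{-\eta}^{\eta}e^{\delta n(\phi_t(v)-A(z))}
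 \sums_h\zeta^{-hr}F_n(\zeta^he^{-z/n})^\delta\dd v.
\end{equation}
This function is analytic, and it is real for real $t$. The estimates just used give
\begin{equation}\label{eq:J-approx}
 J_n(t)=\Gamma_r(e^{-kt})+O(1/n),\qquad
 a_d(n)/N_d=J_n(t(d))+O(e^{-\kappa n}).
\end{equation}
By Cauchy's inequalities, the first relation may be differentiated any fixed number of
times.

By Lemma~\ref{lem:nonzero}, $\Gamma_r$ has finitely many zeros in $[0,1]$. Outside small
fixed neighborhoods of them, $a_d(n)$ has the sign of $\Gamma_r(e^{-kt})$ for large $n$.
Near a zero of order $m$, the derivative $J_n^{(m)}$ has constant sign and modulus
$\gg1$. Consecutive points $t(d)$ of the class are at distance $\asymp n^{-2}$. The $m$th
divided differences of $a_d(n)/N_d$ at consecutive points are therefore
\[
 J_n^{(m)}(\xi)/m!+O(n^{2m}e^{-\kappa n})
\]
for intermediate points $\xi$, and all of them have the same strict sign. Passing to the
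next divided difference removes at most one sign change. Hence there are at most $m$
changes near this zero.

At a simple zero with $\tau>0$, the signs at the two ends of the neighborhood differ. There
is then exactly one change, and \eqref{eq:J-approx} places it at $t=\tau+O(1/n)$. Finally,
if $\Gamma_r(0)\ne0$ and $T$ is large, \eqref{eq:asymptotic} gives a constant sign for
$t\ge T$ and large $d$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $k\le14$. If $\Gamma_0>0$ and $\Gamma_r<0$ on $[0,1]$ for all $r\not\equiv0$, then
$(k,\delta)$ is a Borwein pair. If $\Gamma_r(x)>0$ for some $r\not\equiv0$ and some
$x\in[0,1]$, it is not.
\end{corollary}
\begin{proof}
Both assertions follow from \eqref{eq:asymptotic}. For the second, we may assume that
$x=e^{-k\tau}$ with $0<\tau<\infty$, and we take $d\equiv r$ with
$d/n^2\to\delta\beta(\tau)$.
\end{proof}

\subsection{A class that vanishes in the infinite product}
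\begin{proposition}\label{prop:vanishing}
Suppose that class $r$ of $F_\infty^\delta$ is identically zero and that
$\Gamma_r'(0)\ne0$. There are $\eps,d_0>0$ such that $a_d(n)$ has the sign of
$\Gamma_r'(0)$ whenever $d\equiv r\pmod k$ and $d_0\le d-kn\le\eps n^2$.
\end{proposition}
\begin{proof}
Choose $t$ by $d-kn=\delta n^2\beta(t)$. For small $\eps$ and large $d_0$, both $t$ and $M$
are large. Put $x=e^{-kz}$ and $x_0=|x|=e^{-kt}$. Let $G_h$ and $T_h$ be the values of
$F_\infty^\delta$ and $F_n^\delta/F_\infty^\delta$ at $\zeta^he^{-z/n}$, and let
$C=e^{\delta n(A(z)-c/z)}$, with $A$ given by \eqref{eq:A}. The hypothesis says that
$\sum_{h\bmod k}\zeta^{-hr}G_h=0$. The sum in \eqref{eq:cauchy} therefore equals
\[
 \sum_{h\bmod k}\zeta^{-hr}G_h\,(T_h-C).
\]
On the whole contour $\log T_h$ and $\log C$ are $O(x_0M)$, so
$T_h-C=O(x_0Me^{O(x_0M)})$. Also $cn/t=nA(t)+O(x_0M)$. Since $x_0$ is small,
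Proposition~\ref{prop:minor} bounds each term off the primitive arcs by
$O(x_0Me^{\delta nA(t)-\kappa M})$.

On the primitive arcs, \eqref{eq:local-inf} and \eqref{eq:local-tail} give
\begin{align*}
 \sums_h\zeta^{-hr}G_h(T_h-C)
 &=e^{\delta nA(z)}\bigl(\Gamma_r(x)-\Gamma_r(0)+O(x_0/M)\bigr)\\
 &=xe^{\delta nA(z)}\bigl(\Gamma_r'(0)+O(x_0+1/M)\bigr).
\end{align*}
Now $xe^{dz/n}=e^{(d-kn)z/n}$, so Lemma~\ref{lem:gauss} yields
$a_d(n)=N_{d-kn}\bigl(\Gamma_r'(0)+O(x_0+1/M)\bigr)$.
\end{proof}

\section{Oscillation above modulus fourteen}\label{sec:large}
\begin{proof}[Proof of Theorem~\ref{thm:law}(2)]
Put $S=(k-1)\sigma(0)$. The ratio $\log k/(k-1)$ decreases, and $(\log15)/14<0.194$.
Hence $\log k<S$. The function $\log g/(1-1/g)$ increases, so it follows that
\begin{equation}\label{eq:divisors}
 (k/g-1)\sigma(0)+\log g<S\qquad(g\mid k,\ g>1).
\end{equation}
Lemma~\ref{lem:limit} with $t=0$ gives $\max_{|q|=1}|F_n(q)|\le e^{n(S+o(1))}$. Thus,
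uniformly in $d$,
\begin{equation}\label{eq:sup}
 |a_d(n)|\le e^{\delta n(S+o(1))}.
\end{equation}

\emph{A large value.} For $t>0$, put $\mu(t)=(k-1)\Rea L(kt+\ii b_0)$, so that
$\mu(t)\to S$ as $t\to0$. Since
$e^{au}|1-e^{-(a+\ii b)u}|^2=2\cosh au-2\cos bu$ increases with $a\ge0$,
\begin{equation}\label{eq:gain}
 \mu(t)>S-\beta(0)t.
\end{equation}
Let $q_n=e^{-(t+\ii b_0/k)/n}$. Then $n^{-1}\log|F_n(q_n)|\to\mu(t)$. Indeed, this is a
Riemann sum whose integrand differs from $\log u$ by a continuous function. For
$h\not\equiv0$ and small $t$, \eqref{eq:limit} and \eqref{eq:divisors} show that
$F_n(\zeta^hq_n)$ is exponentially smaller. Consider the series
\[
 f_n(q)=\sum_{d\equiv r}a_d(n)q^d=\frac1k\sum_{h\bmod k}\zeta^{-hr}F_n(\zeta^hq)^\delta.
\]
Its value at $q_n$ gives
\begin{equation}\label{eq:mass}
 \sum_{d\equiv r}|a_d(n)|e^{-td/n}\ge e^{\delta n(\mu(t)-o(1))}.
\end{equation}

\emph{Small values.} For $|z-t|\le t/2$, each block of $k-1$ factors of
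$F_n(\zeta^he^{-z/n})$ is within $O(t)$ of $\prod_{s=1}^{k-1}(1-\zeta^{hs})$, which is $k$
or $0$. Hence $|f_n(e^{-z/n})|\le(k+O(t))^{\delta n}$. Fix $t$ so small that
$\log(k+O(t))<\mu(t)$. Then fix $\eps$ with $2\sqrt{\delta\eps}<\delta\mu(t)$.

\emph{Comparison.} Let $I$ be the set of $d\equiv r$ in $[\eps n^2,H_n]$, and suppose that
there are $j\le n/\log n$ sign changes on $I$. Choose a polynomial
$P(d)=\pm\prod_{i=1}^j(d-d_i)$, with $d_i\in[0,H_n]\cap(\ZZ+\frac12)$, such that
$P(d)a_d(n)\ge0$ on $I$. Note that $|P|\ge2^{-j}$ on the integers. We estimate
$\sum P(d)a_d(n)e^{-td/n}$ over three ranges of $d\equiv r$.
\begin{itemize}
\item The complete sum is $P(-n\partial_z)f_n(e^{-z/n})$ at $z=t$. By Cauchy's
inequalities, its modulus is at most $n^{O(j+1)}(k+O(t))^{\delta n}$.
\item By \eqref{eq:trivial}, the terms with $d<\eps n^2$ contribute at most
$n^{O(j+1)}e^{2\sqrt{\delta\eps}\,n}$ in absolute value.
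\item By \eqref{eq:sup}, the terms with $d>H_n$ contribute at most
$n^{O(j+1)}e^{\delta n(S-\beta(0)t+o(1))}$ in absolute value.
\end{itemize}
By \eqref{eq:gain} and the choice of $t$ and $\eps$, each bound is at most
$n^{O(j+1)}e^{\delta n(\mu(t)-\kappa)}$. The last two bounds, taken with $P=1$, show that
\eqref{eq:mass} remains true when the sum is restricted to $I$. Therefore
\[
 2^{-j}e^{\delta n(\mu(t)-o(1))}\le\sum_{d\in I}P(d)a_d(n)e^{-td/n}
 \le n^{O(j+1)}e^{\delta n(\mu(t)-\kappa)},
\]
and $j\gg n/\log n$.
\end{proof}

\part{Individual moduli}
In this part $p=(1-x)/(1+x)$. As $x$ decreases from $1$ to $0$, the variable $p$ increases
from $0$ to $1$. For $1\le j<k/2$, the angle $\psi_j=\arctan(p\cot(\pi j/k))$ then increases
from $0$ to $\pi/2-\pi j/k$. Also $\psi_{k-j}=-\psi_j$.

\section{The admissible real exponents}\label{sec:real}
\begin{proof}[Proof of Theorem~\ref{thm:pairs}(1), (2) and (4)]
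Theorem~\ref{thm:law}(2) excludes $k\ge15$. Suppose that $k\le14$ is composite, and let
$\ell$ be a prime factor. Summing over $\ell$th roots of unity gives
$\sum_{i=0}^{\ell-1}\Gamma_{1+ik/\ell}=0$. None of these indices is divisible by $k$, and
none of the functions vanishes identically. One of them is therefore positive somewhere,
and Corollary~\ref{cor:criterion} proves (1).

For $k=3$, the angle $\theta_1=\psi_1/3$ increases from $0$ to $\pi/18$, and
\begin{equation}\label{eq:three}
 \Gamma_r=2\cos(2\pi r/3+\delta\theta_1).
\end{equation}
For $\delta<3$ the three signs are strict and agree with \eqref{eq:pattern}. For $\delta>3$,
the function $\Gamma_2$ is positive where $\delta\theta_1$ slightly exceeds $\pi/6$.

For $k=5$ we have $5\theta_1=3\psi_1+\psi_2$ and $5\theta_2=3\psi_2-\psi_1$. As in
\cite{Ma,J5}, the amplitude factors:
\[
 \Gamma_r=4\cos\Bigl(\frac{3\pi r}5+U\Bigr)\cos\Bigl(\frac{\pi r}5-W\Bigr),\qquad
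 U=\frac{\delta(\psi_1+2\psi_2)}5,\quad W=\frac{\delta(2\psi_1-\psi_2)}5.
\]
Since $\mathrm d\psi_1/\mathrm dp>\mathrm d\psi_2/\mathrm dp$, both $U$ and $W$ increase from
$0$ to $\delta\pi/10$. If $\delta<1$, all five signs are strict and agree with
\eqref{eq:pattern}. If $\delta>1$, choose $p$ with $\pi/10<\max(U,W)<\pi/5$. Then
$\Gamma_3>0$ if $W>\pi/10$, and $\Gamma_4>0$ if $U>\pi/10$. The endpoints $(3,3)$ and $(5,1)$
are Ma's theorem \cite[Theorem 1.1]{Ma}. Only its analytic part is needed, since finitely
many values of $n$ can be absorbed in $d_0$. This proves (2).

For prime $k$, putting $\delta=0$ gives $\Gamma_0=k-1$ and $\Gamma_r=-1$ for $r\not\equiv0$.
For general $\delta$, the deviation from these values is at most
\[
 2\delta\sum_{1\le h<k/2}|\theta_h|
 \le\pi\delta\Bigl(\sum_{1\le s<k/2}\Bigl(1-\frac{2s}k\Bigr)\Bigr)^2
 =\pi\delta\,\frac{(k-1)^4}{16k^2}.
\]
This is less than $1$ when $k\le13$ and $\delta\le1/25$, which proves (4).
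\end{proof}

Berkovich and Dhar \cite[Section 3]{BD} asked what happens modulo three for exponents beyond
eight. The zeros of \eqref{eq:three} are simple, so Theorem~\ref{thm:law} gives the following
answer in large degrees.

\begin{corollary}
Let $k=3$ and $\delta\notin3+6\ZZ$. There is a $d_0$ such that, for large $n$, the numbers of
sign changes of the classes $2$, $0$, $1$ in $d_0\le d\le H_n$ equal the numbers of integers
$j\ge0$ for which $18j+3$, $18j+9$, $18j+15$, respectively, is less than $\delta$.
\end{corollary}

\section{The modulus-four conjecture}\label{sec:four}
Here $k=4$ and $Q=q^2$, so that $F_n=(q;Q)_{2n}(Q;Q^2)_n$. The assertion of
Theorem~\ref{thm:WK}(1) about even $d$ says that the even part of $F_n^\delta$ has nonnegative
coefficients after the substitution $Q\mapsto-Q$.

\begin{lemma}\label{lem:four}
The signs in Theorem~\ref{thm:WK}(1) hold for every $n$ and every even $d$ when
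$\delta\in\{1,2\}$. They hold for all coefficients of $F_\infty^\delta$ when
$\delta\in\{1,2,3\}$.
\end{lemma}
\begin{proof}
The $q$-binomial theorem and the finite triple product identity give
\[
 (q;Q)_{2n}=\sum_j(-1)^jq^{j^2}\qb{2n}j_Q,\qquad
 (q;Q)_{2n}^2=\sum_j(-1)^jq^{j^2}\qb{4n}{2n+j}_Q.
\]
Put $O_m=(-Q;Q^2)_m$. Then $\qb{2a}{2b}_{-Q}=\qb ab_{Q^2}O_a/(O_bO_{a-b})$. After
$Q\mapsto-Q$, the even parts of $F_n$ and $F_n^2$ are therefore
\[
 \sum_{j=0}^nQ^{2j^2}\qb nj_{Q^2}\frac{O_n}{O_j}\frac{O_n}{O_{n-j}},\qquad
 \sum_{|j|\le n}Q^{2j^2}\qb{2n}{n+j}_{Q^2}\frac{O_{2n}}{O_{n+|j|}}\frac{O_n}{O_{n-|j|}}\,O_n.
\]
Every factor has nonnegative coefficients. For $n=\infty$, the odd parts divided by $-q$ become
\[
 \sum_{j\ge0}\frac{Q^{2j(j+1)}O_\infty}{(Q^2;Q^2)_j\,O_{j+1}},\qquad
 \frac{O_\infty}{(Q^2;Q^2)_\infty}\sum_{j\in\ZZ}Q^{2j(j+1)},
\]
and these are also nonnegative. For $\delta=3$, Jacobi's identity for $(q;q)_\infty^3$ gives
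\[
 F_\infty^3=\chi_1(q^4)-q\chi_3(q^4)+q^3\chi_5(q^4)-q^6\chi_7(q^4),\qquad
 \chi_\ell(y)=\frac{\sum_{i\in\ZZ}(\ell+16i)y^{8i^2+\ell i}}{(y;y)_\infty^3}.
\]
By the Weyl--Kac formula \cite[Chapter 10]{Kac}, $\chi_\ell$ is the graded dimension of the
integrable $\widehat{\mathfrak{sl}}_2$-module of level $6$ whose top component has dimension
$\ell$. Hence $\chi_\ell\succeq0$. See \cite{LW} for other treatments of these infinite products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WK}(1)]
We have $\Gamma_r=2\cos(\pi r/2+\delta\theta_1)$, where $\theta_1=\frac12\arctan p$ and
$\delta\theta_1\le3\pi/8$. These functions have the required strict signs on $[0,1]$, except that
$\Gamma_1$ and $\Gamma_3$ have a simple zero at $x=1$, that is, at $t=0$. By
\eqref{eq:asymptotic} and Lemma~\ref{lem:four}, only odd $r$ and $t$ in a small fixed
neighborhood of $0$ remain.

For $0<\varphi<2\pi$ we have $\arg(1-e^{\ii\varphi})=(\varphi-\pi)/2$. For odd $h$ and small
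real $v$, it follows that
\[
 F_n(\zeta^he^{\ii v/n})^\delta e^{-\ii vH_n/n}=|F_n(\zeta^he^{\ii v/n})|^\delta.
\]
The integrals of these functions over $|v|\le\eta$ are equal for $h=1$ and $h=3$, by conjugation.
Since $\zeta^{-r}+\zeta^{-3r}=0$, formula \eqref{eq:J} gives $J_n(0)=0$ exactly. By
\eqref{eq:J-approx} applied to the derivative, $J_n(t)$ has the sign of $\Gamma_r(e^{-4t})$ and
modulus $\gg t$ for small $t>0$. If $d\le H_n-1$, then $t\gg n^{-2}$, and this dominates the error
$O(e^{-\kappa n})$. Finally, the central degree $H_n=3\delta n^2$ is odd only when $\delta n$ is
odd. In that case reciprocity makes the central coefficient zero.
\end{proof}

\section{An exact boundary modulo seven}\label{sec:edge}
Now let $k=7$, $\delta=1$ and $Q=q^7$. The letters $x,u,v,y$ denote nonnegative integers in this
section. For $1\le a\le10$ and $j\ge0$, let $G_a^{(j)}(Q)$ count the partitions with the following
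properties: all parts exceed $j$, the part $j+1$ occurs fewer than $a$ times, and any two
consecutive integers together occur at most nine times. Sorting by the multiplicity $f$ of $j+1$
gives
\begin{equation}\label{eq:rec}
 G_a^{(j)}=\sum_{f=0}^{a-1}Q^{(j+1)f}G_{10-f}^{(j+1)}.
\end{equation}
Increasing one largest part by $1$ is an injection on the nonempty partitions counted. Hence
\begin{equation}\label{eq:mono}
 (1-Q)\bigl(G_a^{(j)}-1\bigr)\succeq0.
\end{equation}
Write $G_a=G_a^{(0)}$. Gordon's theorem \cite[Theorem 7.5]{AndrewsBook} states that
\[
 G_a=\frac1{(Q;Q)_\infty}\sum_{i\in\ZZ}(-1)^iQ^{(21i^2+(21-2a)i)/2}.
\]
Split the index in Euler's pentagonal number theorem modulo $7$, as in \cite{Andrews}. This gives
\begin{gather}
 F_\infty=\mathcal U-q\mathcal V-q^2\mathcal W+q^5\mathcal X,\label{eq:dissection}\\
 \mathcal U=G_{10}+QG_4,\quad \mathcal V=G_8+Q^2G_1,\quad \mathcal W=G_7,\quad
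 \mathcal X=G_5-QG_2.\notag
\end{gather}
The partition $(1)$ is not in the image of the injection above, so $QG_2\preceq G_2\preceq G_5$.
All four series are therefore nonnegative. The classes $3$, $4$, $6$ vanish, and their first terms
in $F_n$ are controlled by the next lemma. It is an analogue of the telescoping identity for
modulus five in \cite[Section 3]{Ma}.

\begin{lemma}\label{lem:C}
The series $\mathcal C=(\mathcal V+\mathcal W-\mathcal U-\mathcal X)/(1-Q)$ has nonnegative
coefficients.
\end{lemma}
\begin{proof}
Define $\Psi_j(x,u,v,y)$ by
\[
 (1-Q)\Psi_j=Q^xG_{10}^{(j)}-Q^u\bigl(G_8^{(j)}+Q^jG_7^{(j)}\bigr)
 +Q^v\bigl(G_5^{(j)}+Q^jG_4^{(j)}\bigr)-Q^y\bigl(G_2^{(j)}+Q^jG_1^{(j)}\bigr).
\]
One application of \eqref{eq:rec} shows that $\mathcal C=\Psi_1(2,3,5,8)$.

\emph{A positive region.} We claim that
\begin{equation}\label{eq:region}
 \Psi_j(x,u,v,y)\succeq0\quad\text{if}\quad j\ge2,\quad u\ge x+2j+3,\quad y\ge v+2j+3,\quad u\ge v.
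\end{equation}
Put $J=j+1$. By \eqref{eq:rec}, $\Psi_j=\sum_{f=0}^9Q^{Jf}G_{10-f}^{(J)}c_f/(1-Q)$. Here
$c_0,\dots,c_9$ are the sums of the first $7,6,5,5,4,3,3,2,1,1$ terms of the list
\[
 Q^x,\ -Q^u,\ -Q^{u+j},\ Q^v,\ Q^{v+j},\ -Q^y,\ -Q^{y+j}.
\]
We may discard any pair $Q^a-Q^b$ with $a\le b$, since its quotient by $1-Q$ is nonnegative. If
$x\le u$, $v\le u$ and $v\le y$, doing so reduces $c_0,\dots,c_9$ to
\[
 -Q^{y+j},\ 0,\ Q^v,\ Q^v,\ 0,\ -Q^{u+j},\ -Q^{u+j},\ 0,\ Q^x,\ Q^x.
\]
Under these conditions we therefore have
\begin{equation}\label{eq:plus}
 \Psi_j(x,u,v,y)\succeq-\Psi_J(y+j,\ v+2J,\ u+j+5J,\ x+8J).
\end{equation}
If instead $u+j\le x$, $u\le v$ and $y\le v$, then $-c_0,\dots,-c_9$ reduce to
\[
 Q^y,\ 0,\ -Q^{v+j},\ -Q^{v+j},\ 0,\ Q^u,\ Q^u,\ 0,\ -Q^x,\ -Q^x,
\]
and so
\begin{equation}\label{eq:minus}
 -\Psi_j(x,u,v,y)\succeq\Psi_J(y,\ v+j+2J,\ u+5J,\ x+8J).
\end{equation}
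The conditions in \eqref{eq:region} allow us to apply \eqref{eq:plus} at level $j$ and then
\eqref{eq:minus} at level $j+1$. The result is
\[
 \Psi_j(x,u,v,y)\succeq\Psi_{j+2}(x+8j+8,\ u+9j+10,\ v+7j+12,\ y+9j+16).
\]
The new arguments satisfy the conditions in \eqref{eq:region} at level $j+2$. Under iteration the
order of the right side tends to infinity. This proves the claim.

\emph{Entering the region.} Write $\run{a,b}=Q^a+\dots+Q^b$ and $\run a=Q^a$. Two applications of
\eqref{eq:rec} give
\[
 \Psi_1(2,3,5,8)=\Psi_3(20,29,24,33)+\sum_{f=0}^9R_fG_{10-f}^{(3)},
\]
where
\[
\begin{array}{ll}
 R_0=\run2+\run{6,8}+\run{12,14}-\run{17},&R_5=\run{17}+\run{21,23}-\run{24,27},\\
 R_1=\run5+\run{9,11}+\run{15,17}-\run{20},&R_6=\run{20}+\run{24,26}-\run{27,29}-\run{28},\\
 R_2=\run8+\run{12,14}+\run{18,20}-\run{23,28},&R_7=\run{23}+\run{27,28},\\
 R_3=\run{11}+\run{15,17}+\run{21,23}-\run{25,31},&R_8=\run{26}+\run{31,33},\\
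 R_4=\run{14}+\run{18,20}+\run{24,25},&R_9=\run{29}-\run{31}+\run{33,34}.
\end{array}
\]
The term $\Psi_3(20,29,24,33)$ is nonnegative by \eqref{eq:region}. The polynomials $R_0-Q^2$ and
$R_1,\dots,R_9$ have nonnegative partial sums of coefficients. Hence \eqref{eq:mono} gives
\[
 \mathcal C\succeq Q^2\bigl(G_{10}^{(3)}-1\bigr)+\sum_{f=0}^9R_f.
\]
The coefficients of $\sum R_f$ are nonnegative below degree $24$, and none is less than $-4$. In
each degree $m\ge24$, the partitions of $m-2$ into two parts contribute at least $8$ to the first
term. Thus $\mathcal C\succeq0$.
\end{proof}

\begin{corollary}\label{cor:edge}
If $d\le14n$ and $d\equiv3,4,6\pmod7$, then $a_d(n)\le0$.
\end{corollary}
\begin{proof}
Through degree $14n$ we have $F_n=F_\infty\bigl(1+Q^n(q+\dots+q^6)/(1-Q)\bigr)$. By
\eqref{eq:dissection}, the three components of this series are
\[
 -q^3Q^n(\mathcal C+\mathcal X),\qquad -q^4Q^n(\mathcal C+\mathcal X),\qquad -q^6Q^n\mathcal C.
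 \qedhere
\]
\end{proof}

\section{The amplitudes modulo seven and completion of the proofs}\label{sec:seven}
For $k=7$ we have $\Gamma_r=2g_r$, where $g_r=\sum_{h=1}^3\cos(2\pi hr/7+\delta\theta_h)$ and
\[
 7\theta_1=5\psi_1+3\psi_2+\psi_3,\qquad
 7\theta_2=-\psi_1+5\psi_2-3\psi_3,\qquad
 7\theta_3=-3\psi_1+\psi_2+5\psi_3.
\]
In this section a prime on $\psi_j$, $\theta_h$ or $g_r$ means $\mathrm d/\mathrm dp$.

\begin{lemma}\label{lem:seven}
The following hold on $0\le p\le1$.
\begin{enumerate}
\item If $\delta\le1$, then $g_0>0$, $g_1<0$, $g_2<0$ and $g_5'>0$.
\item If $\delta\le1/2$, then $g_3,g_4,g_6<0$.
\item If $\delta=1$, then $g_3,g_4,g_6$ are negative for $p<1$ and have a simple zero at $p=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\rho_1=\psi_1'/\psi_2'$ and $\rho_3=\psi_3'/\psi_2'$. Since $\psi_j'=\gamma_j/(1+p^2\gamma_j^2)$
with $\gamma_j=\cot(\pi j/7)$, the ratio $\rho_1$ decreases and $\rho_3$ increases. We need the
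following values, rounded to the last digit shown.
\begin{center}
\begin{tabular}{@{}crrrrr@{}}
\toprule
$p$&$\rho_1$&$\rho_3$&$\theta_1$&$\theta_2$&$\theta_3$\\
\midrule
$0$&$2.604$&$0.286$&$0$&$0$&$0$\\
$2/5$&$1.698$&$0.313$&$36.69^\circ$&$4.73^\circ$&$-10.77^\circ$\\
$3/4$&$1.032$&$0.378$&$55.55^\circ$&$9.71^\circ$&$-13.20^\circ$\\
$1$&$0.802$&$0.445$&$64.29^\circ$&$12.86^\circ$&$-12.86^\circ$\\
\bottomrule
\end{tabular}
\end{center}
The angle $\theta_1$ increases. So does $\theta_2$, because $7\theta_2'/\psi_2'=5-\rho_1-3\rho_3>0$.
The function $7\theta_3'/\psi_2'=1-3\rho_1+5\rho_3$ increases, and its value at $p=3/4$ lies in
$(-0.22,0)$. Thus $\theta_3$ decreases on $[0,3/4]$. On $[3/4,1]$ it has no interior maximum, and
$\theta_3'>-0.02$ there since $\psi_2'<0.6$. Consequently $-14^\circ<\theta_3<-10^\circ$ on $[2/5,1]$.

For $\delta\le1$, the point $(\delta\theta_1,\delta\theta_2,\delta\theta_3)$ lies in
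\[
 [0,64.3^\circ]\times[0,12.9^\circ]\times[-14^\circ,0].
\]
Bounding the three cosines separately gives $g_0>0$ and $g_1,g_2<-0.3$. If $\delta\le1/2$, or if
$\delta=1$ and $p\le2/5$, the point lies in
\[
 [0,36.8^\circ]\times[0,6.5^\circ]\times[-11^\circ,0].
\]
Here the same method gives $g_3,g_4,g_6<-0.04$.

Put $s_h=-\sin(2\pi hr/7+\delta\theta_h)$. Then
\begin{gather}
 \frac{7g_r'}{\delta\psi_2'}=\rho_1m_1+m_2+\rho_3m_3,\label{eq:derivative}\\
 m_1=5s_1-s_2-3s_3,\qquad m_2=3s_1+5s_2+s_3,\qquad m_3=s_1-3s_2+5s_3.\notag
\end{gather}
The angle ranges above give the next table. Its first row holds for every $\delta\le1$, and the other
rows are for $\delta=1$.
\begin{center}\small
\begin{tabular}{@{}cccccc@{}}
\toprule
$r$&$p$&$s_1$&$s_2$&$s_3$&lower bounds for $m_1,m_2,m_3$\\
\midrule
$5$&$[0,1]$&$\ge.62$&$[-.44,-.22]$&$[-.79,-.60]$&$5.12,\ -1.13,\ -2.67$\\
$3$&$[2/5,1]$&$\ge.18$&$[.62,.73]$&$[-1,-.99]$&$3.14,\ 2.64,\ -7.01$\\
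$4$&$[2/5,1]$&$\ge.88$&$[-.91,-.83]$&$[.89,.93]$&$2.44,\ -1.02,\ 7.82$\\
$6$&$[2/5,3/4]$&$\ge-.08$&$[.98,1]$&$[.20,.28]$&$-2.24,\ 4.86,\ -2.08$\\
$6$&$[3/4,1]$&$\ge-.23$&$[.98,1]$&$[.20,.28]$&$-2.99,\ 4.41,\ -2.23$\\
\bottomrule
\end{tabular}
\end{center}
We have $0<\rho_3<0.446$ and $\rho_1>0.8$ throughout. In the last two rows $\rho_1<1.7$ and
$\rho_1<1.04$, respectively. In every row, \eqref{eq:derivative} is therefore greater than $0.1$.

Finally, $(\theta_1,\theta_2,\theta_3)=(5\pi/14,\pi/14,-\pi/14)$ at $p=1$. For $\delta=1$ and
$r=3,4,6$, one of the three cosines is then zero and the other two cancel. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}(3)]
The function displayed in the theorem is the value of $g_5$ at $p=1$. For $\delta\le1$ its derivative
in $\delta$ is $(\pi/14)(5s_1+s_2-s_3)$, which is positive by the first row of the last table. The
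function equals $-1/2$ at $\delta=0$ and exceeds $0.09$ at $\delta=1/2$. So $\delta_7$ is well defined
and is less than $1/2$.

For $\delta<\delta_7$, Lemma~\ref{lem:seven} shows that all seven amplitudes have the strict signs of
\eqref{eq:pattern}. For $\delta_7<\delta\le1$, we have $g_5>0$ at $p=1$. For $\delta>1$, choose $p$
with $\delta\theta_1=\pi/4$. Since $-\theta_1\le\theta_3\le0$,
\[
 g_5\ge\cos(10\pi/7+\pi/4)-1+\cos(2\pi/7)>0.
\]
Corollary~\ref{cor:criterion} gives the assertion in each case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WK}(2)]
First let $d\le H_n=21n^2/2$. By Lemma~\ref{lem:seven}, $\Gamma_0$, $\Gamma_1$ and $\Gamma_2$ have no
zeros in $[0,1]$. The function $\Gamma_5$ is positive at $x=0$, equals $-1$ at $x=1$, and has exactly
one zero, which is simple. Theorem~\ref{thm:law} determines the signs in these four classes for
$d\ge d_0$. Once $7n\ge d_0$, the smaller degrees are covered by \eqref{eq:dissection}. Thus class $0$
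is nonnegative, classes $1$ and $2$ are nonpositive, and class $5$ passes from positive to negative
exactly once, at the stated place.

For $r=3,4,6$, Lemma~\ref{lem:seven} gives $\Gamma_r<0$ on $(0,1]$ and
$\frac{\mathrm d}{\mathrm dx}\Gamma_r(0)<0$. Corollary~\ref{cor:edge} covers $d\le14n$.
Proposition~\ref{prop:vanishing} covers $7n+d_0\le d\le7n+\eps n^2$, and \eqref{eq:asymptotic} covers
$d\ge\eps n^2$. For large $n$ these three ranges overlap, so the three classes are nonpositive.

The reflection $d\mapsto21n^2-d$ preserves the coefficients. It fixes class $0$ and exchanges $1$ with
$6$, $3$ with $4$, and $2$ with $5$. This gives the remaining degrees. In particular, class $5$ is
nonpositive for $d\ge H_n$ and has no further sign change.
\end{proof}

\end{document}
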